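\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{con}{Condition}
\newtheorem{defi}{Definition}
\newtheorem{proc}{Procedure}

\begin{document}

\title{CARD: Knockoffs Inference for Every Statistic\\ in Unknown Latent Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-X knockoffs control the false discovery rate (FDR) for every response model and every measure of variable importance, provided that the covariate distribution is known. This paper recovers that guarantee asymptotically in latent factor models learned from the sample under analysis, and determines when the underlying exchangeability can be achieved. We first show that the plug-in construction IPAD of Fan, Lv, Sharifvaghefi and Uematsu can have FDR arbitrarily close to one when the statistic is unrestricted. We then introduce a construction based on conditioning on a random draw (CARD) of the factors. With $n$ observations and $p$ covariates, its FDR at level $q$ is at most $q+o(1)$, uniformly over responses, knockoff statistics and factor dynamics, when $n\log p=o(p)$ and $n$ exceeds a power of $\log p$. The idiosyncratic errors may have unknown densities that differ across covariates, or may be Gaussian with serial and cross-sectional Markov dependence. For independent Gaussian errors and factors with Gaussian innovations, the range extends to $n\log p=o(p^2)$. A minimax lower bound shows that both ranges are sharp, logarithm included: outside them, no construction that moves the covariates by a nonvanishing amount per observation is asymptotically exchangeable. The FDR bounds are nonasymptotic, and a power guarantee is also given.
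\end{abstract}

\textit{Running title}: CARD

\section{Introduction}

Forecasters in economics and finance fit flexible learning algorithms to large panels of strongly correlated predictors, and then want to know which predictors matter. The model-X knockoffs framework \cite{CFJL}, which grew out of \cite{BC}, answers this question with control of the false discovery rate (FDR) \cite{BH}. Its guarantee is universal: the response may depend on the covariates in any way, and importance may be measured by any algorithm. The price is that the distribution of the covariates must be known. In practice it is estimated from the same data. How much of the guarantee survives?

There are three kinds of answers. The bound of \cite{BCS} holds for all statistics, but concerns a working distribution fixed independently of the data. Its error accumulates over the analyzed observations, so it calls for a training sample much larger than the analyzed one. The time series extension in \cite{TSKI} also assumes an independently learned generator. Conditional knockoffs \cite{HJ} are exact when a suitable sufficient statistic exists, as for Gaussian covariates with $n>2p$ or graphical models with a known graph. Those constructions do not cover high-dimensional factor models. Finally, \cite{ARK,FGLX} allow in-sample estimation under conditions on the knockoff statistics, which are verified for marginal correlations and regression coefficient differences. Some restriction is to be expected, since in-sample plug-in estimation can invalidate the related conditional randomization test \cite{Niu}.

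The closest work to ours is the IPAD method of Fan, Lv, Sharifvaghefi and Uematsu \cite{IPAD}. They model the covariates by latent factors, estimate the common component by principal components, and add fresh noise to it. Their FDR theorem concerns a sparse linear response, the Lasso statistic, independent bounded factors and identically distributed parametric errors. It also assumes that the selected set is stable under perturbations of the data. They leave open the theory for time series, nonlinear models, flexible machine learning methods and more refined factor structures.

We address these four questions together, by constructing knockoffs whose validity does not depend on the response or the statistic. Our contributions are as follows. First, the IPAD construction does not have this property: for a suitable statistic, its FDR is arbitrarily close to one (Proposition \ref{prop:ipad}). Second, a new construction, conditioning on a random draw (CARD), does have it (Theorem \ref{thm:fdr}). No sparsity, signal strength or stability condition is used, and the factors may be nonstationary. The loadings are estimated from a vanishing fraction of the rows, and the statistic may still use these rows. Third, with independent errors the knockoffs are asymptotically as far from the original variables as oracle knockoffs. The filter can also retain almost all discoveries of a natural benchmark procedure (Theorem \ref{thm:power}). Fourth, the range of $(n,p)$ in which CARD is asymptotically exchangeable cannot be enlarged by any comparable construction (Theorem \ref{thm:lower} and Corollary \ref{cor}).

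Several ingredients come from earlier work. With known parameters, drawing latent variables from their posterior gives exact knockoffs \cite{Sesia,Gimenez}. Removing parameters by conditioning is the idea of \cite{HJ}. Conditioning on a randomized estimate, or on posterior draws, is used for goodness-of-fit tests in \cite{BJ,Bhaduri}. Estimating factors with weights fixed in advance follows \cite{FanLiao}. Our resampling steps adapt residual permutation \cite{FL}, local permutation \cite{Kim} and coding \cite{Besag}. The new point is that after conditioning on one draw of the factors, the error in the loadings enters only through its product with the error in the factors. This removes the need for a large training sample.

Section \ref{sec:method} describes the model and the procedure, Section \ref{sec:theory} states the theory, and Section \ref{sec:disc} lists what remains open. All proofs are in the Appendix.

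\section{Conditioning on a random draw}\label{sec:method}

\subsection{Model setting}

The design matrix $X\in\R^{n\times p}$, with rows $x_t'$ and columns $X_j$, follows the factor model
\begin{equation}\label{model}
X=F\Lambda'+E,\qquad F=F^0+\kappa N .
\end{equation}
The loading matrix $\Lambda\in\R^{p\times r}$ has rows $\lambda_j'$ and is unknown. The number of factors $r$ is known, as in the theory of \cite{IPAD}. The errors $E=(e_{tj})$ have mean zero and unknown variances $\sigma_j^2$. The matrix $F^0\in\R^{n\times r}$ is deterministic and unknown, $N$ has i.i.d.\ $N(0,1)$ entries independent of $E$, and $\kappa\ge0$ is unknown. We write $f_t'$, $f_t^{0\prime}$, $\nu_t'$ and $e_t'$ for the rows of $F$, $F^0$, $N$ and $E$.

A random $F^0$ independent of $(N,E)$ is covered by conditioning on it. Thus $\kappa=0$ leaves the factor dynamics unrestricted, and allows trends, breaks and discrete regimes. A positive $\kappa$ says that the factors have an unpredictable part. Any Gaussian factor process whose $nr\times nr$ covariance matrix is at least $\kappa^2I$ has this form. Examples with $\kappa$ bounded away from zero are stationary Gaussian vector autoregressions and Gaussian random walks with nonsingular innovations, plus any independent process.

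The response $y$ is an arbitrary random element. Covariate $j$ is \emph{null} if $y$ is independent of $X_j$ given the other columns $X_{-j}$, and $\cS^1$ is the set of nulls. For instance, let $y$ be any function of $F^0$, of the columns in a set $\cS$, and of independent noise. Then every $j\notin\cS$ is null. This includes nonlinear models with lagged covariates, lagged responses and confounding by $F^0$. For a selected set $\wh\cS$,
\[
\FDR=\E\big[\,|\wh\cS\cap\cS^1|/(|\wh\cS|\vee1)\,\big].
\]

\subsection{Review of model-X knockoffs framework}

A \emph{generator} uses $X$ and independent randomness to produce a knockoff matrix $\wt X$ and possibly an auxiliary variable $Z$. Put $\omega=(X,\wt X,Z)$. The $j$th \emph{swap} exchanges $X_j$ and $\wt X_j$ and leaves everything else fixed. A \emph{knockoff statistic} is a measurable function $W=(W_1,\dots,W_p)$ of $(\omega,y)$ such that the $j$th swap changes the sign of $W_j$ and leaves the other coordinates unchanged. For $q\in(0,1)$, the knockoff+ filter selects $\wh\cS=\{j:W_j\ge T\}$, where
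\[
T=\min\big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ 1+|\{j:W_j\le-t\}|\le q\,|\{j:W_j\ge t\}|\big\}
\]
and $\min\emptyset=\infty$. If the law of $\omega$ is invariant under swaps, then $\FDR\le q$ \cite{CFJL}. We measure the departure from invariance by one number.

\begin{defi}[Exchangeability defect]\normalfont
Let $P$ be the law of $\omega$ and $P^{(j)}$ its image under the $j$th swap. The defect of the generator is
\[
\Delta=\inf_{a\ge0}\Big\{a+\sum_{j=1}^p\sup_{\mathcal A}\big[P(\mathcal A)-(1+a)P^{(j)}(\mathcal A)\big]\Big\},
\]
where the supremum is over all events.
\end{defi}

The defect involves neither the response nor the statistic. The next lemma is a version of the robustness bound of \cite{BCS} and is proved by their leave-one-out argument.

\begin{lem}\label{lem:fdr}
For every response and every knockoff statistic, $\FDR\le q(1+\Delta)$.
\end{lem}

With Gaussian errors, IPAD takes $\wt X=\wh C+\hat\sigma\wt E$. Here $\wh C$ is the best rank-$r$ approximation of $X$, $\hat\sigma^2=\|X-\wh C\|_F^2/(np)$, and $\wt E$ is a fresh standard Gaussian matrix. In the directions of the factors, $\wt X_j$ then carries the original noise as well as the new noise. A statistic can detect this.

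\begin{prop}[Failure of plug-in knockoffs]\label{prop:ipad}
Let $r=1$ and $\lambda_j=1$ for all $j$. Let the $f_t$ be independent random signs, the errors i.i.d.\ $N(0,1)$, and $y$ independent of $(F,E)$. For any $q,\eta\in(0,1)$ there is a knockoff statistic, depending only on $(X,\wt X)$, for which IPAD has $\liminf\FDR\ge1-\eta$ whenever $n\to\infty$ and $n=o(p^2)$.
\end{prop}

This does not contradict \cite{IPAD}, whose theorem is about the Lasso statistic. It shows that a guarantee for all statistics needs a different construction.

\subsection{CARD}

Suppose first that $F$ is observed and the errors are independent Gaussian. Then $(F'X_j,\|X_j\|)$ is sufficient for $(\lambda_j,\sigma_j)$, and a uniform rotation of the regression residual gives an exact knockoff. We cannot simply substitute a point estimate for $F$, because the estimate depends on $X_j$ and can tell it from $\wt X_j$. A posterior draw behaves differently, since given an exact draw the columns are again independent. CARD uses a rough version of this draw.

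\begin{proc}[CARD]\normalfont
Choose a number $n_0$ of pilot rows and put $m=n-n_0$.
\begin{enumerate}
\item[1)] (Pilot estimates) Let $X_0$, with columns $X_{0j}$, consist of the first $n_0$ rows. Let $\wh U$ contain its $r$ leading left singular vectors. Set
\[
\wh\Lambda=n_0^{-1/2}X_0'\wh U,\qquad \hat\sigma_j^2=n_0^{-1}\|(I-\wh U\wh U')X_{0j}\|^2,\qquad \wh\Psi=\diag(\hat\sigma_j^2).
\]
If $\wh\Lambda$ or $\wh\Psi$ is rank deficient, use a fixed full-rank $\wh\Lambda$ and $\wh\Psi=I$.
\item[2)] (Draw of the factors) Put $V=(\wh\Lambda'\wh\Psi^{-1}\wh\Lambda)^{-1}$ and $A=\wh\Psi^{-1}\wh\Lambda V$. For $t>n_0$ set
\[
z_t=A'x_t+\xi_t,
\]
where the $\xi_t$ are drawn independently from $N(0,V)$. Let $Z\in\R^{m\times r}$ have rows $z_t'$.
\item[3)] (Construction of knockoffs) Each column has a set $I_j\subset\{n_0+1,\dots,n\}$ of \emph{free} rows and a compact group $\cG_j$ of linear maps on $\R^{I_j}$, specified below. Draw $G_j$ uniformly from $\cG_j$, independently over $j$. Obtain $\wt X_j$ from $X_j$ by applying $G_j$ to its free entries.
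\item[4)] (Selection) Compute any knockoff statistic from all $n$ rows and apply the knockoff+ filter.
\end{enumerate}
\end{proc}

We use three choices in Step 3. In each, $\cG_j$ is determined by $Z$ and the entries of $X$ that are not free.

\medskip\noindent\textbf{Rotations (CARD-R).} All $m$ rows are free, and $\cG_j$ consists of the orthogonal maps that fix the columns of $Z$.

\medskip\noindent\textbf{Permutations (CARD-P).} All $m$ rows are free. Let $U=Z(Z'Z)^{-1/2}$ and $0<h\le(2r)^{-1/2}$. Partition $\R^r$ into cubes of side $h$, and put two time points in the same bin if their rows of $\sqrt m\,U$ lie in the same cube. Obtain $\bar U$ from $U$ by replacing each row by its bin average, and put $\Gamma=U-\bar U$. Then
\begin{equation}\label{bins}
\|\Gamma\|_F^2\le rh^2,\qquad \bar U'U=\bar U'\bar U=I-\Gamma'\Gamma\succeq I/2 .
\end{equation}
Let $\theta(x)=(\bar U'\bar U)^{-1}\bar U'x$. For each permutation matrix $\pi$ that preserves the bins, define
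\[
G_\pi x=U\theta(x)+\pi\{x-U\theta(x)\}.
\]
Since $\theta(Uv)=v$ and $\theta(\pi x)=\theta(x)$, we have $\theta(G_\pi x)=\theta(x)$ and hence $G_{\pi_1}G_{\pi_2}=G_{\pi_1\pi_2}$. These maps form $\cG_j$. They fix the columns of $Z$ and have uniformly bounded norms.

\medskip\noindent\textbf{Rotations for Markov errors (CARD-M).} We are given a lag order $L\ge0$ and a graph on $\{1,\dots,p\}$. Let
\[
\mathcal N_j=\{(l,k):|l|\le L,\ k=j\text{ or $k$ is adjacent to }j\}\setminus\{(0,j)\}.
\]
Let $\chi$ be one plus the maximal degree. Choose colors $\chi_j\in\{0,\dots,\chi-1\}$ that differ at adjacent vertices, and set
\[
I_j=\{t:\ n_0+L<t\le n-L,\ \ t\equiv(L+1)\chi_j \bmod (L+1)\chi\}.
\]
If $t\in I_j$ and $(l,k)\in\mathcal N_j$, then the entry $(t+l,k)$ is not free. The group $\cG_j$ consists of the orthogonal maps that fix the vectors $(x_{t+l,k})_{t\in I_j}$ for $(l,k)\in\mathcal N_j$ and the columns of $(z_{t+l}')_{t\in I_j}$ for $|l|\le L$.

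\section{Theoretical properties of CARD}\label{sec:theory}

\subsection{Technical conditions}

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Fix $M\ge3$. The positive constants $c,C,C_0$ and those implicit in $\lesssim$ depend only on $M$.

\begin{con}[Factors and loadings]\label{con:fac}\normalfont
We have $r\le M$, $\kappa\le M$, $\|\lambda_j\|\le M$ and $M^{-1}\le\sigma_j^2\le M$. The smallest eigenvalues of $\Lambda'\Lambda/p$ and of $\Sigma_0=n_0^{-1}\sum_{t\le n_0}f_t^0f_t^{0\prime}+\kappa^2I$ are at least $1/M$.
\end{con}

The factors only have to be visible in the pilot rows, which is automatic if $\kappa^2\ge1/M$. No upper bound on $F^0$ is required. The errors will satisfy one of the following three conditions.

\begin{con}[Independent Gaussian errors]\label{con:gauss}\normalfont
The $e_{tj}$ are independent $N(0,\sigma_j^2)$.
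\end{con}

\begin{con}[Unknown error densities]\label{con:np}\normalfont
The $e_{tj}$ are independent and $\E\exp(e_{tj}^2/M)\le2$. Those in column $j$ have an unknown density $\exp(-\phi_j)$, where $\phi_j$ is twice differentiable on $\R$ and $\phi_j''\le M$.
\end{con}

\begin{con}[Dependent errors]\label{con:markov}\normalfont
The $np$ errors are jointly Gaussian, and their covariance matrix has eigenvalues in $[1/M,M]$. The lag order and the maximal degree of the graph are at most $M$. For $L<t\le n-L$, the law of $e_{tj}$ given all other errors is $N(\sum_{(l,k)\in\mathcal N_j}\alpha_{jlk}e_{t+l,k},\tau_j^2)$, with unknown $\alpha_{jlk}$ and $\tau_j$.
\end{con}

Condition \ref{con:np} allows skewed and multimodal errors. For suitable $M$ it holds for any centered sub-Gaussian law convolved with a Gaussian one. Condition \ref{con:markov} gives an approximate factor model. It covers stationary Gaussian vector autoregressive errors with banded coefficient matrices, banded innovation precision, and spectral density bounded above and below.

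\subsection{FDR control}

\begin{thm}[FDR control for every statistic]\label{thm:fdr}
Assume Condition \ref{con:fac}, $p\ge C_0$ and $n_0\wedge m\ge C_0\log p$, with $C_0$ sufficiently large. Consider any of the following cases.
\begin{enumerate}
\item[(a)] CARD-R is used, Condition \ref{con:gauss} holds, and
\[
\rho=\sqrt{\frac{m\log p}{p+\kappa^2p^2}}+\sqrt{\frac{\log p}{n_0}}\sqrt{\frac{m\log p}{p}} .
\]
\item[(b)] CARD-P is used, Condition \ref{con:np} holds, $\kappa=0$, and $\rho=\sqrt{(m\log p)/p}+h\log p$.
\item[(c)] CARD-M is used, Condition \ref{con:markov} holds, $\kappa=0$, and $\rho=\sqrt{(m\log p)/p}+n_0^{-1/2}\log p$.
\end{enumerate}
If $\rho\le1$, then $\Delta\le C\rho$. Consequently, for every response, every knockoff statistic and every $q\in(0,1)$,
\[
\FDR\le q(1+C\rho).
\]
\end{thm}

Taking $\kappa=0$ in (b) and (c) does not restrict the factor dynamics, because one may condition on $F$. The second term in (a) is the product of the loading error and the factor error. When $n\log p=o(p)$, a pilot of $C_0\log p$ rows suffices in (a) and (b). When $\kappa$ is bounded away from zero, the bound in (a) vanishes if $n\log p=o(p^2)$ and $n_0\gg(n/p)\log^2p$. This includes panels with $n$ comparable to $p$ or much larger than $p$. Up to the logarithm, it is the condition $\sqrt n/p\to0$ familiar from factor-augmented linear regression \cite{BaiNg}.

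\subsection{Power analysis}

The choice $\wt X=X$ has defect zero and makes no discoveries, so validity must be accompanied by a statement about power. Let $d_j=X_j-\wt X_j$. The oracle knockoffs of \cite{IPAD}, which add an independent copy of $E$ to the true $F\Lambda'$, have $\E\|d_j\|^2=2n\sigma_j^2$.

We also compare the filter with a benchmark. Let $S_j(x)$ be any importance score of the free part $x$ of column $j$. It may depend on $y$, $Z$ and the entries that are not free. Its randomization p-value at $x$ is the probability that $S_j(Gx)\ge S_j(x)$ for $G$ uniform on $\cG_j$. Let $\mathsf p_j$ and $\wt{\mathsf p}_j$ be the values at $X_j$ and $\wt X_j$, and define the knockoff statistic
\begin{equation}\label{W}
W_j=\sgn(\wt{\mathsf p}_j-\mathsf p_j)\,\{2-\min(\mathsf p_j,\wt{\mathsf p}_j)\}.
\end{equation}
For CARD-R with the absolute partial correlation given $Z$ as score, $\mathsf p_j$ is the p-value of the $t$-test for $X_j$ in the regression of $y$ on $(Z,X_j)$ over the free rows.

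\begin{thm}[Power guarantee]\label{thm:power}
\leavevmode
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{thm:fdr}, let $p\to\infty$ with $\rho\le1$, and let $mh^r\to\infty$ for CARD-P. Then $\|d_j\|^2/(2m\sigma_j^2)\to1$ in probability for CARD-R and CARD-P, and $\Pro(\|d_j\|^2\ge cm)\to1$ for CARD-M. The probabilities converge uniformly over $j$ and over the models.
\item[(b)] Let $\eta\in(0,1)$. Let $\mathcal B$ be the set selected by the Benjamini--Hochberg procedure at level $(1-\eta)q$ from $\mathsf p_1,\dots,\mathsf p_p$, and put $K=|\mathcal B|$. If $1\le K\le\eta p/2$, then each version of CARD with the statistic \eqref{W} satisfies
\[
\E\left[\frac{|\mathcal B\setminus\wh\cS|}{K}\ \Big|\ X,Z,y\right]\le\frac Kp+\frac{64}{\eta^2qK}.
\]
\end{enumerate}
\end{thm}

By (a), CARD-R and CARD-P attain the oracle distance when $n_0=o(n)$. For CARD-P, the requirements $h\log p\to0$ and $mh^r\to\infty$ are compatible as soon as $(\log p)^r=o(m)$. Part (b) uses no model assumptions. It shows that almost no discovery of the benchmark is lost when $1\ll K\ll p$.

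\subsection{Optimality}

Call a generator \emph{separating} in a given model if, with probability at least $1/2$, at least $\sqrt p$ columns satisfy $\|d_j\|^2\ge n/M$. For the lower bound we use the submodel of \eqref{model} with $r=1$, $\lambda_j=1$, i.i.d.\ $N(0,1)$ errors and $F^0=\mu\in\R^n$. The generator may use all of this information and the value of $\kappa\in[0,M]$. Only $\mu$ is unknown.

\begin{thm}[Lower bounds]\label{thm:lower}
Let $\cM\subset\R^n$ have standard Gaussian measure at least $0.99$, and consider an arbitrary generator.
\begin{enumerate}
\item[(a)] If $p\ge C$, $n\ge C\log p$, and the generator is separating for every $\mu\in\cM$, then
\[
\sup_{\mu\in\cM}\Delta\ \ge\ c\,\min\left\{1,\sqrt{\frac{n\log p}{p+\kappa^2p^2}}\right\}.
\]
\item[(b)] Let $s_j$ be the distance from $d_j$ to the span of the other $d_k$, and let $B>0$. Suppose that for every $\mu\in\cM$, with probability at least $1-\eta$, at least $\lceil1/q\rceil$ columns satisfy $s_j^2\ge B(p+\kappa^2p^2)$. Then for some $\mu\in\cM$, some response and some knockoff statistic,
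\[
\FDR\ge1-\eta-2\lceil1/q\rceil e^{-cB}.
\]
\end{enumerate}
\end{thm}

If $n\ge C(1+\kappa^2p)\log p$ and $n_0=\lceil n/4\rceil$, the bound in Theorem \ref{thm:fdr}(a) matches part (a) up to a constant. Part (a) concerns the defect, whereas part (b) concerns the FDR itself. By (b), if $n\gg p+\kappa^2p^2$, the worst-case FDR tends to one for any generator whose differences $d_j$ have a Gram matrix with smallest eigenvalue of order $n$.

\begin{cor}[Sharp thresholds]\label{cor}
Let $p\to\infty$ and $n_0=\lceil C_0\log p+n/\sqrt p\,\rceil$. Consider the models with a known number of factors, at most $r$, that satisfy Condition \ref{con:fac}.
\begin{enumerate}
\item[(a)] Assume Condition \ref{con:gauss} and $\log p=o(n)$, and fix a sequence $\kappa\in[0,M]$. Separating generators with $\Delta\to0$ uniformly over these models exist if and only if $n\log p=o(p+\kappa^2p^2)$.
\item[(b)] Assume Condition \ref{con:np}, $\kappa=0$ and $(\log p)^r=o(n)$. Such generators exist if and only if $n\log p=o(p)$.
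\end{enumerate}
\end{cor}

For arbitrary factor dynamics, the threshold is therefore the same whether the loadings and error densities are known or unknown.

\section{Discussions}\label{sec:disc}

In latent factor models, knockoffs that are asymptotically valid for every response and every statistic can be learned from the sample under analysis. The limit on exchangeability is set by uncertainty about the factors, and CARD attains it without knowing $\kappa$.

Several questions remain. We assume pervasive factors whose number is known, and we treat dependent errors only when they are Gaussian with a known supergraph. The wider range $n\log p=o(p^2)$ is proved only for independent Gaussian errors. A vanishing defect is sufficient for FDR control but is not shown to be necessary. The direct FDR lower bound has a stronger hypothesis and does not capture the logarithm. Finally, the constants are not optimized and we report no numerical study, so the behavior at moderate sample sizes remains to be examined.

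\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}\textbf{\Large Appendix}\end{center}

Section \ref{A} proves the main results, using the key lemmas of Section \ref{B} and the standard inequalities of Section \ref{C}. We write ``w.h.p.'' for ``with probability at least $1-Cp^{-8}$''. Put
\[
\delta=\sqrt{(\log p)/n_0}+p^{-1/2},\quad \Psi=\diag(\sigma_j^2),\quad J=\Lambda'\Psi^{-1}\Lambda,\quad A^\circ=\Psi^{-1}\Lambda J^{-1},\quad H=A'\Lambda .
\]
Let $a_j'$ be the $j$th row of $A$, and set $b_j=V^{-1}a_j=\hat\lambda_j/\hat\sigma_j^2$ and $\gamma_j=a_j'b_j$. Let $\cL(X,Z)$ be the joint log-density of $(X,Z)$. Let $X^{(j)}$ be $X$ with its $j$th column replaced by $\wt X_j$, and define
\[
\ell_j=\cL(X,Z)-\cL(X^{(j)},Z).
\]

\section{Proofs of main results}\label{A}

\subsection{Proof of Lemma \ref{lem:fdr}}

Let $T_j$ be the threshold computed after replacing $W_j$ by $|W_j|$, and put
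\[
\varphi_j^\pm=\frac{1\{\pm W_j\ge T_j\}}{1+|\{k\ne j:W_k\le-T_j\}|}.
\]
If $j$ is selected, then $T=T_j$. The definition of $T$ therefore gives $\FDR\le q\sum_{j\in\cS^1}\E\varphi_j^+$.

The $j$th swap turns $\varphi_j^+$ into $\varphi_j^-$. For null $j$, the law of $y$ given $\omega$ depends only on $X_{-j}$, which the swap leaves fixed. Integrating out $y$ gives a function of $\omega$ with values in $[0,1]$. Integrating over its level sets yields, for any $a\ge0$,
\[
\E\varphi_j^+\le(1+a)\E\varphi_j^-+\sup_{\mathcal A}[P(\mathcal A)-(1+a)P^{(j)}(\mathcal A)].
\]

It remains to show that $\sum_j\varphi_j^-\le1$. Let $\mathcal D=\{j:W_j\le-T_j\}$, and take $j,k\in\mathcal D$ with $T_j\le T_k$. Both $W_j$ and $W_k$ are at most $-T_j$, so the counts at level $T_j$ are the same whichever of the two is flipped. Hence $T_k\le T_j$. All thresholds indexed by $\mathcal D$ thus coincide, and each of the $|\mathcal D|$ nonzero terms is at most $1/|\mathcal D|$. \hfill$\square$

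\subsection{Proof of Proposition \ref{prop:ipad}}

Write $f=(f_t)$, $u=f/\sqrt n$, $v=1_p/\sqrt p$ and $\wh E=X-\wh C$. Let $\Pi_1$ and $\Pi_2$ project orthogonally off the leading left and right singular vectors of $X$. Then $\wh E=\Pi_1X=X\Pi_2$ and $\|\wh E\|\le\|E\|=O_P(\sqrt n+\sqrt p)$. Also $\sqrt{np}\,\|\Pi_1u\|=\|\Pi_1(X-E)\|\le2\|E\|$, and the same holds for $\Pi_2v$. Therefore
\begin{equation}\label{ipad1}
\|\wh E'u\|\vee\|\wh Ev\|\le2\|E\|^2/\sqrt{np}=o_P(\sqrt p).
\end{equation}
Since $\wh C$ is a best approximation and $E-\wh E$ has rank at most two, $\|E\|_F^2-2\|E\|^2\le\|\wh E\|_F^2\le\|E\|_F^2$. Thus $\hat\sigma\to1$ in probability.

The vector of row means of $(X+\wt X)/2$ is invariant under swaps and equals
\[
f+E1_p/p-\wh Ev/(2\sqrt p)+\hat\sigma\wt E1_p/(2p).
\]
By \eqref{ipad1} and $\log n=o(p)$, its vector of signs $\hat f$ equals $f$ with probability tending to one. Put $Y_j=\hat f'(X_j-\hat f)/\sqrt n$ and $\wt Y_j=\hat f'(\wt X_j-\hat f)/\sqrt n$. When $\hat f=f$,
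\[
Y_j=u'E_j,\qquad \wt Y_j=Y_j-(\wh E'u)_j+\hat\sigma u'\wt E_j .
\]
The coordinates of $\wh E'u$ are identically distributed, so each is $o_P(1)$ by \eqref{ipad1}. For fixed $K$, the pairs $(Y_j,\wt Y_j)$, $j\le K$, therefore converge in law to independent copies of $(g_1,g_1+g_2)$, where $g_1,g_2$ are independent standard normal.

For $b>1$ let $\mathcal R=\{(s,t):|s|\le1,|t|>b\}$. Set $W_j=1_{\mathcal R}(Y_j,\wt Y_j)-1_{\mathcal R}(\wt Y_j,Y_j)$ for $j\le K$ and $W_j=0$ otherwise. The limiting probabilities $\pi_\pm$ of $W_j=\pm1$ satisfy
\[
\pi_+\ge\Pro(0\le g_1\le1)\Pro(g_2>b),\qquad \pi_-\le\Pro(|g_1|>b)\Pro(|g_2|>b-1).
\]
Choose $b$ so large that $\pi_-<q\pi_+$. By the law of large numbers, for large fixed $K$ the filter makes a selection with limiting probability at least $1-\eta$. Every selection is false. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:fdr}}

We show in each case that
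\begin{equation}\label{goal}
\Pro(\ell_j>C\rho)\le Cp^{-4}\quad\text{for every }j.
\end{equation}
Since $1/p\lesssim\rho\le1$, Lemma \ref{lem:swap} then gives $\Delta\lesssim\rho$, and Lemma \ref{lem:fdr} gives the FDR bound.

We work on the event of Lemma \ref{lem:pilot}, which depends only on $X_0$. Replacing $\hat\lambda_j$ by $R\hat\lambda_j$ amounts to replacing $Z$ by $ZR^{-1}$. This change of coordinates leaves the column span of $Z$ and the value of $\ell_j$ unchanged, and the groups remain functions of $Z$ and the entries that are not free. We may therefore assume \eqref{pilot2}. From Step 2 of the procedure,
\begin{equation}\label{fz}
f_t=H^{-1}z_t-u_t,\qquad u_t:=H^{-1}(A'e_t+\xi_t).
\end{equation}

\medskip\noindent\textbf{Case (a).} Condition on $X_0$. The remaining rows are independent $N(\Lambda f_t^0,\Omega^{-1})$, where
\[
\Omega=(\Psi+\kappa^2\Lambda\Lambda')^{-1}=\Psi^{-1}-\kappa^2\Psi^{-1}\Lambda(I+\kappa^2J)^{-1}\Lambda'\Psi^{-1}.
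\]
Up to a term depending on $X_0$,
\[
\cL=-\frac12\sum_{t>n_0}\big\{(x_t-\Lambda f_t^0)'\Omega(x_t-\Lambda f_t^0)+(z_t-A'x_t)'V^{-1}(z_t-A'x_t)\big\}.
\]
As a function of the free part $x$ of column $j$, this is $-\varpi\|x\|^2/2+k'x+\text{const}$. Here $k$ does not depend on $x$, and
\[
\varpi=\Omega_{jj}+\gamma_j=\sigma_j^{-2}+O(1/p).
\]
Differentiating with respect to $x_{tj}$ gives
\begin{equation}\label{kt}
k_t=\varpi x_{tj}-[\Omega(\kappa\Lambda\nu_t+e_t)]_j+b_j'\xi_t .
\end{equation}

Put $\bar e_t=A^{\circ\prime}e_t$ and $\zeta_t=(I+\kappa^2J)^{-1}(\kappa\nu_t+\bar e_t)$. The identity $\kappa^2(I+\kappa^2J)^{-1}J=I-(I+\kappa^2J)^{-1}$ yields
\[
\Omega(\kappa\Lambda\nu_t+e_t)=\Psi^{-1}(e_t-\Lambda\bar e_t+\Lambda\zeta_t).
\]
Insert this, $x_{tj}=\lambda_j'f_t+e_{tj}$ and \eqref{fz} into \eqref{kt}. We obtain
\begin{align}
k_t-\varpi\lambda_j'H^{-1}z_t={}&(\varpi-\sigma_j^{-2})(e_{tj}-\lambda_j'u_t)+\sigma_j^{-2}\lambda_j'(\bar e_t+\xi_t-u_t)\notag\\
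&+(b_j-\sigma_j^{-2}\lambda_j)'\xi_t-\sigma_j^{-2}\lambda_j'\zeta_t .\label{key}
\end{align}
The right side is centered Gaussian and i.i.d.\ over $t$. Its first term has standard deviation $O(1/p)$. Since
\[
\bar e_t+\xi_t-u_t=(A^{\circ\prime}-H^{-1}A')e_t+(I-H^{-1})\xi_t,
\]
the second and third terms have standard deviation $O(\delta/\sqrt p)$ by \eqref{pilot2}. The covariance matrix of $\zeta_t$ is $J^{-1}(I+\kappa^2J)^{-1}$, so the last term has standard deviation $O((p+\kappa^2p^2)^{-1/2})$.

Now $1/p\lesssim(p+\kappa^2p^2)^{-1/2}$ and $m\ge\log p$. Hence, w.h.p., the distance from $k$ to the column span of $Z$ is at most
\[
C\sqrt m\,\big\{(p+\kappa^2p^2)^{-1/2}+\delta/\sqrt p\big\}\lesssim\rho/\sqrt{\log p}.
\]
Lemma \ref{lem:rot} gives \eqref{goal}.

\medskip\noindent\textbf{Case (b).} Condition on $X_0$, and restrict all matrices to the last $m$ rows. Write $e=E_j$ and $\phi=\phi_j$.

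\emph{Step 1: removing the dependence of $Z$ on $e$.} Let $\Xi^\circ$ have rows $(\xi_t+a_je_{tj})'$. Then
\begin{equation}\label{Zloo}
Z=FH'+E_{-j}A_{-j}+\Xi^\circ,
\end{equation}
where $A_{-j}$ omits the $j$th row of $A$. In particular, $\Xi^\circ$ is a function of $(X_{-j},Z)$. Let $\mathbb Q$ be the law under which $E$ has its usual distribution, the rows of $\Xi^\circ$ are i.i.d.\ $N(0,V)$ and independent of $E$, and $\pi$ is drawn given $Z$ as before. With $w=\Xi^\circ b_j$,
\[
\frac{d\Pro}{d\mathbb Q}=\exp\big(e'w-\gamma_j\|e\|^2/2\big).
\]
Under $\mathbb Q$ and given $e$, the variable $e'w$ is $N(0,\gamma_j\|e\|^2)$. Since $\gamma_j\lesssim1/p$ and $m\le p$, Jensen's inequality gives
\[
\E_{\mathbb Q}(d\Pro/d\mathbb Q)^2=\E\exp(\gamma_j\|e\|^2)\le2^{M\gamma_jm}\le C.
\]
By the Cauchy--Schwarz inequality, every event satisfies
\begin{equation}\label{transfer}
\Pro(\mathcal A)\le C\,\mathbb Q(\mathcal A)^{1/2}.
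\end{equation}
It is enough to show that $\ell_j\lesssim\rho$ w.h.p.\ under $\mathbb Q$. Under this law, $e$ is independent of $(E_{-j},\Xi^\circ,\pi)$.

\emph{Step 2: the knockoff errors are nearly a permutation of $e$.} Put $\varrho=(G_\pi-I)F\lambda_j$. Since $G_\pi Z=Z$, equation \eqref{Zloo} gives
\[
\varrho=-(G_\pi-I)(E_{-j}A_{-j}+\Xi^\circ)(H')^{-1}\lambda_j .
\]
The rows of $E_{-j}A_{-j}$ and of $\Xi^\circ$ are independent with sub-Gaussian norm $O(p^{-1/2})$. Thus $\|\varrho\|+\|w\|\lesssim\sqrt{m/p}$ w.h.p. Using $\pi\bar U=\bar U$, we can write the knockoff errors as
\begin{equation}\label{etilde}
\tilde e:=\wt X_j-F\lambda_j=G_\pi e+\varrho=\pi(e+v),\qquad v=(\pi'-I)\Gamma\theta(e)+\pi'\varrho .
\end{equation}
As a function of $e$ with $(X_{-j},Z)$ fixed, $\cL$ equals $-\sum_t\phi(e_{tj})+e'w-\gamma_j\|e\|^2/2$ up to a constant. The first sum is invariant under permutations. Let $\psi=(\phi'(e_{tj}))_t$. Then $\phi''\le M$ implies
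\begin{equation}\label{ellb}
\ell_j\le\psi'v+\tfrac M2\|v\|^2+(e-\tilde e)'w+\tfrac12\gamma_j\|\tilde e\|^2 .
\end{equation}

\emph{Step 3: bounding the terms.} We use the known fact that an upper bound on $\phi''$ makes the score sub-Gaussian. Indeed, for every real $s$,
\[
1=\int e^{-\phi(x+s)}dx\ge e^{-Ms^2/2}\,\E e^{-s\phi'(e_{tj})}.
\]
So both $e$ and $\psi$ have independent centered sub-Gaussian coordinates. Condition on $(E_{-j},\Xi^\circ,\pi)$. By \eqref{bins} and Lemma \ref{lem:std}, w.h.p.,
\begin{gather*}
\|\theta(e)\|\lesssim\sqrt{\log p},\qquad \|\Gamma'(\pi-I)\psi\|\lesssim h\sqrt{\log p},\qquad \|e\|\lesssim\sqrt m,\\
|\psi'\pi'\varrho|\lesssim\|\varrho\|\sqrt{\log p},\qquad |w'(I-G_\pi)e|\lesssim\|w\|\sqrt{\log p}.
\end{gather*}
It follows that $|\psi'v|\lesssim\rho$ and $\|v\|\lesssim\rho/\sqrt{\log p}$. Also $|(e-\tilde e)'w|\le|w'(I-G_\pi)e|+\|\varrho\|\|w\|\lesssim\rho$, and $\gamma_j\|\tilde e\|^2\lesssim m/p\le\rho$. By \eqref{ellb}, $\ell_j\lesssim\rho$ w.h.p.\ under $\mathbb Q$. Then \eqref{transfer} gives \eqref{goal}.

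\medskip\noindent\textbf{Case (c).} The eigenvalue bounds imply $M^{-1}\le\tau_j^2\le M$ and $|\alpha_{jlk}|\le M^2$. Distinct times in $I_j$ are more than $L$ apart. The free entries of column $j$ are therefore independent given all other entries of $X$. As a function of them, $\cL$ again has the form $-\varpi\|x\|^2/2+k'x+\text{const}$, now with $\varpi=\tau_j^{-2}+\gamma_j$ and
\[
k_t=\tau_j^{-2}\Big\{\lambda_j'f_t+\sum_{(l,i)\in\mathcal N_j}\alpha_{jli}(x_{t+l,i}-\lambda_i'f_{t+l})\Big\}+b_j'\xi_t+\gamma_j(\lambda_j'f_t+e_{tj}).
\]
The last two terms add up to $b_j'(z_t-\sum_{i\ne j}a_ix_{ti})$, so $k$ does not depend on $x$.

Substitute \eqref{fz} for each factor. The terms in $x_{t+l,i}$ and $z_{t+l}$ lie in the subspace fixed by $\cG_j$. Let $E_*$ and $\Xi$ have rows $e_t'$ and $\xi_t'$ for $t>n_0$. The distance from $k$ to the fixed subspace is at most a constant times
\[
\|E_*A^\circ\|_F+\|E_*\|\,\|A-A^\circ\|_F+\|\Xi\|_F+\|E_{*j}\|/p .
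\]
This bound does not require $A$ to be independent of $E_*$. By Lemma \ref{lem:std} and \eqref{pilot2}, it is w.h.p.\ at most
\[
C\big\{\sqrt{m/p}+(\sqrt m+\sqrt p)\,\delta/\sqrt p\big\}\lesssim\rho/\sqrt{\log p}.
\]
Lemma \ref{lem:rot} gives \eqref{goal}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:power}}

(a) For the two rotation versions, use the notation of Lemma \ref{lem:rot}. We have shown that $\beta=O(1)$ with probability tending to one, so $\|d_j\|=\varpi^{-1/2}\|g-G_jg\|+O_P(1)$. The vector $g$ is standard Gaussian in dimension $|I_j|-O(1)$. Given $g$, the vector $G_jg$ is uniform on the sphere of radius $\|g\|$ in that space. Hence $\|g-G_jg\|^2=(2+o_P(1))|I_j|$. For CARD-R, $|I_j|=m$ and $\varpi=\sigma_j^{-2}+O(1/p)$. For CARD-M, $|I_j|\ge cm$ and $\varpi\le C$.

For CARD-P, \eqref{etilde} gives $\|d_j\|=\|(I-\pi)e\|+O_P(1)$ under $\mathbb Q$. Given $\pi$, the quadratic form $\|(I-\pi)e\|^2$ has mean $2\sigma_j^2(m-\tr\pi)$ and variance $O(m)$. The conditional mean of $\tr\pi$ given $Z$ is the number of nonempty bins. Since $\|U\|_F^2=r$, at most $mr/s^2$ rows of $\sqrt m\,U$ have norm above $s$. For every $s>0$, the number of bins is therefore at most
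\[
mr/s^2+(2s/h+2)^r .
\]
This is $o(m)$ if $s\to\infty$ slowly enough. The claim follows under $\mathbb Q$, and then under $\Pro$ by \eqref{transfer}.

(b) Condition on $(X,Z,y)$, and let $x$ be the free part of $X_j$. By invariance of the uniform law on $\cG_j$, $\wt{\mathsf p}_j$ is the upper tail probability of $S_j(Gx)$ evaluated at $S_j(G_jx)$. Thus the $\wt{\mathsf p}_j$ are independent and $\Pro(\wt{\mathsf p}_j\le t)\le t$ for all $t\ge0$.

Take $t=(1-\eta)qK/p$, so that $\mathcal B=\{j:\mathsf p_j\le t\}$. Let $N_1=|\{j:\wt{\mathsf p}_j\le t\}|$ and $N_2=|\{j\in\mathcal B:\wt{\mathsf p}_j\le t\}|$. At most $N_1$ statistics satisfy $W_j\le-(2-t)$, and at least $K-N_2$ members of $\mathcal B$ satisfy $W_j\ge2-t$. If $1+N_1+N_2\le qK$, the filter therefore selects all of these members, and $|\mathcal B\setminus\wh\cS|\le N_2$.

The sum $N_1+N_2$ has mean at most $(p+K)t\le(1-\eta/2)qK$ and variance at most $4pt\le4qK$. We may assume $\eta qK\ge4$, as the bound is otherwise trivial. Chebyshev's inequality then gives $\Pro(1+N_1+N_2>qK)\le64/(\eta^2qK)$. Finally, $\E N_2/K\le t\le K/p$. \hfill$\square$

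\subsection{Proof of Theorem \ref{thm:lower}}

Put $w=\kappa^2+1/p$, so that $p^2w=p+\kappa^2p^2$, and let $\bar X=p^{-1}\sum_jX_j$. Give $\mu$ the prior $N(0,I_n)$. The vector $\bar X\sim N(\mu,wI_n)$ is sufficient, and the generator sees only $X$. Hence
\begin{equation}\label{post}
\mu=\frac{\bar X}{1+w}+\sqrt{\frac{w}{1+w}}\;g,\qquad g\sim N(0,I_n)\text{ independent of }\omega .
\end{equation}

(a) Let $P_\mu$ be the law of $\omega$, and put $K_j^\mu=\log(dP_\mu/dP_\mu^{(j)})\in[-\infty,\infty]$. The ratio is defined by taking densities with respect to $P_\mu+P_\mu^{(j)}$. Since $dP_\mu/dP_0$ is proportional to $\exp(\mu'\bar X/w)$, we may take
\begin{equation}\label{Kmu}
K_j^\mu=K_j^0+\mu'd_j/(pw).
\end{equation}
We may assume that there is $\epsilon\le1/41$ with $\sup_{\mu\in\cM}\Delta<\epsilon$. Fix any such $\epsilon$ and put $b=41\epsilon$. We shall prove that $b\ge c\{n\log p/(p^2w)\}^{1/2}$.

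\emph{Step 1: all log-ratios are small.} Let $\mu\in\cM$ and $\mathcal A_j=\{K_j^\mu>b\}$. Then $P_\mu^{(j)}(\mathcal A_j)\le P_\mu(\mathcal A_j)/(1+b)$. For $0\le a\le\epsilon$,
\[
P_\mu(\mathcal A_j)-(1+a)P_\mu^{(j)}(\mathcal A_j)\ge\frac{b-\epsilon}{1+b}P_\mu(\mathcal A_j)\ge20\epsilon P_\mu(\mathcal A_j).
\]
Thus $\Delta<\epsilon$ implies $\sum_jP_\mu(\mathcal A_j)\le1/20$. The $j$th swap changes the sign of $K_j^\mu$, so
\[
P_\mu(K_j^\mu<-b)\le P_\mu^{(j)}(K_j^\mu<-b)=P_\mu(\mathcal A_j).
\]
Under the prior, $\max_j|K_j^\mu|\le b$ therefore fails with probability at most $0.11$.

Let $\mu^-$ be given by \eqref{post} with $-g$ in place of $g$. The pairs $(\mu,\omega)$ and $(\mu^-,\omega)$ have the same law. With probability at least $0.78$, both $\max_j|K_j^\mu|$ and $\max_j|K_j^{\mu^-}|$ are at most $b$. Subtracting the two instances of \eqref{Kmu}, we obtain on this event
\begin{equation}\label{small}
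\max_j|g'd_j|\le b\,p\sqrt{w(1+w)} .
\end{equation}

\emph{Step 2: the differences point in many directions.} Let $\mathcal T$ be the set of matrices in which all squared distances between distinct columns are within $n/(4M)$ of $2n$. Since $X_j-X_k\sim N(0,2I_n)$, we have $P_\mu(X\notin\mathcal T)\le p^2e^{-cn}$. Moreover,
\[
P_\mu(X^{(j)}\notin\mathcal T,\ K_j^\mu\le b)\le e^bP_\mu^{(j)}(X^{(j)}\notin\mathcal T)=e^bP_\mu(X\notin\mathcal T).
\]
On the event of Step 1, all of $X,X^{(1)},\dots,X^{(p)}$ thus lie in $\mathcal T$, except with probability at most $0.05$. In that case, for $j\ne k$,
\[
\|d_j\|^2-2d_j'(X_j-X_k)=\|\wt X_j-X_k\|^2-\|X_j-X_k\|^2\le n/(2M).
\]
Let $\mathcal J=\{j:\|d_j\|^2\ge n/M\}$. For distinct $j,k\in\mathcal J$, add this inequality to the one with $j$ and $k$ interchanged. This gives $(d_j-d_k)'(X_j-X_k)\ge n/(2M)$. The norms $\|X_j-X_k\|$ and $\|\wt X_j-X_k\|$ are at most $\sqrt{3n}$, so
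\begin{equation}\label{sep}
\|d_j-d_k\|\ge c\sqrt n,\qquad \|d_j\|\le2\sqrt{3n}\qquad(j,k\in\mathcal J,\ j\ne k).
\end{equation}

\emph{Step 3: conclusion.} The event $|\mathcal J|\ge\sqrt p$ has probability at least $0.495$ under the prior. It therefore holds together with \eqref{small} and \eqref{sep} with probability at least $0.2$. On the other hand, $g$ is independent of $\omega$. Given any $\omega$ that satisfies $|\mathcal J|\ge\sqrt p$ and \eqref{sep}, Lemma \ref{lem:sud} shows that $\max_j|g'd_j|>c\sqrt{n\log p}$, except with probability $2p^{-c}<0.2$. Hence $b\,p\sqrt{w(1+w)}\ge c\sqrt{n\log p}$. As $w\le M^2+1$, this proves (a).

(b) Let $o_j$ be the component of $d_j$ orthogonal to the other $d_k$, so that $\|o_j\|=s_j$. Let $Y=(2p)^{-1}\sum_k(X_k+\wt X_k)$. Let $\mathcal J$ index the $\lceil1/q\rceil$ largest $s_j$, with ties broken by index. Define
\[
W_j=1\{j\in\mathcal J\}\,\sgn\big(o_j'\{(1+w)y-Y\}\big).
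\]
Swaps leave $Y$ and all $s_k$ unchanged, and the $j$th swap changes the sign of $o_j$ only. So $W$ is a knockoff statistic.

Take $y=\mu$. For each fixed $\mu$ this response is constant, and every covariate is null. By \eqref{post} and $\bar X-Y=(2p)^{-1}\sum_kd_k$,
\[
o_j'\{(1+w)\mu-Y\}=s_j^2/(2p)+\sqrt{w(1+w)}\;o_j'g .
\]
Given $\omega$ with $s_j^2\ge Bp^2w$, this is positive except with probability $e^{-cB}$. If $W_j=1$ for all $j\in\mathcal J$, the filter selects $\mathcal J$. Averaged over the prior conditioned on $\cM$, the FDR is therefore at least $1-\eta-\lceil1/q\rceil e^{-cB}/0.99$. This implies the claim. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

Here $n_0=o(n)$, and the second term of $\rho$ in Theorem \ref{thm:fdr}(a) is at most $p^{-1/4}\log p$. In part (b) take $h=m^{-1/(2r)}(\log p)^{-1/2}$, for which $h\log p\to0$ and $mh^r\to\infty$. Under the stated growth conditions, Theorem \ref{thm:fdr} gives $\Delta\to0$. By Theorem \ref{thm:power}(a), the expected fraction of columns with $\|d_j\|^2<n/M$ tends to zero. Markov's inequality shows that CARD is eventually separating.

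For necessity, apply Theorem \ref{thm:lower}(a) with $\cM=\{\mu:n_0^{-1}\sum_{t\le n_0}\mu_t^2\ge1/2\}$. Its Gaussian measure tends to one, and the corresponding submodels satisfy Conditions \ref{con:fac}--\ref{con:np}. \hfill$\square$

\section{Some key lemmas and their proofs}\label{B}

\subsection{Lemma \ref{lem:swap} and its proof}

\begin{lem}\label{lem:swap}
For each version of CARD and every $\epsilon\ge0$, we have $\Delta\le e^\epsilon-1+\sum_j\Pro(\ell_j>\epsilon)$.
\end{lem}

\noindent\textit{Proof}. Condition on $Z$, on the other knockoff columns, and on all entries of $X$ except the free part $x$ of column $j$. This fixes $\cG_j$. The other knockoffs are generated without using $x$ once $Z$ is given. So the conditional density of $x$ is proportional to $e^{\cL(x)}$, where the other arguments are suppressed.

Elements of a compact linear group have determinant $\pm1$, and the uniform law on the group is invariant under inversion. The substitution $(x,G)\mapsto(Gx,G^{-1})$ gives, for $\varphi\ge0$,
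\[
\iint\varphi(Gx,x)e^{\cL(x)}\,dx\,dG=\iint\varphi(x,Gx)e^{\cL(Gx)}\,dx\,dG .
\]
Hence $P^{(j)}(\mathcal A)=\E[1_{\mathcal A}e^{-\ell_j}]\ge e^{-\epsilon}\{P(\mathcal A)-\Pro(\ell_j>\epsilon)\}$. Take $a=e^\epsilon-1$ in the definition of $\Delta$. \hfill$\square$

\subsection{Lemma \ref{lem:rot} and its proof}

\begin{lem}\label{lem:rot}
Condition as in the preceding proof. Suppose that $\cL(x)=-\varpi\|x\|^2/2+k'x+\mathrm{const}$ with $\varpi\ge c$, and that $\cG_j$ consists of all orthogonal maps fixing a subspace $\mathcal V$ pointwise. Let $\beta$ be the distance from $k$ to $\mathcal V$. Then $\ell_j\lesssim\beta^2+\beta\sqrt{\log p}$ w.h.p. Moreover, $\|d_j\|=\varpi^{-1/2}\|g-G_jg\|+O(\beta)$, where $g$ is standard Gaussian on $\mathcal V^\perp$ and independent of $G_j$.
\end{lem}

\noindent\textit{Proof}. Let $k^\perp$ be the projection of $k$ on $\mathcal V^\perp$. Since $x\sim N(k/\varpi,I/\varpi)$,
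\[
x-G_jx=(I-G_j)(k^\perp/\varpi+g/\sqrt\varpi).
\]
This proves the second claim. The map $G_j$ preserves norms, so
\[
\ell_j=k^{\perp\prime}(x-G_jx)\le2\beta^2/\varpi+k^{\perp\prime}(I-G_j)g/\sqrt\varpi .
\]
Given $G_j$, the last term is centered Gaussian with variance at most $4\beta^2/\varpi$. \hfill$\square$

\subsection{Lemma \ref{lem:pilot} and its proof}

\begin{lem}\label{lem:pilot}
Under the assumptions of Theorem \ref{thm:fdr}, the following holds with probability at least $1-Cp^{-7}$. There is an invertible $r\times r$ matrix $R$, which can be chosen as a function of $X_0$ and $\Lambda$, such that
\begin{equation}\label{pilot1}
\max_j\big(\|R\hat\lambda_j-\lambda_j\|+|\hat\sigma_j^2-\sigma_j^2|\big)\lesssim\delta .
\end{equation}
After $\hat\lambda_j$ is replaced by $R\hat\lambda_j$, we have for all $j$
\begin{equation}\label{pilot2}
\begin{gathered}
\|V\|+\gamma_j\lesssim1/p,\qquad \|A\|_F+\|A^\circ\|_F\lesssim p^{-1/2},\qquad \|A-A^\circ\|_F\lesssim\delta/\sqrt p,\\
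\|H-I\|+\|H^{-1}-I\|+\|b_j-\sigma_j^{-2}\lambda_j\|\lesssim\delta .
\end{gathered}
\end{equation}
\end{lem}

\noindent\textit{Proof}. The choice of $C_0$ makes $\delta$ as small as needed. Let $F_0$, $F_0^0$, $N_0$ and $E_0$ denote the pilot rows. If $v'\Sigma_0v=1$, then $\|F_0^0v\|\le\sqrt{n_0}$ and $\kappa\|v\|\le1$. By Lemma \ref{lem:std}, w.h.p.,
\[
\|F_0v\|^2-n_0=2\kappa(F_0^0v)'N_0v+\kappa^2\big(\|N_0v\|^2-n_0\|v\|^2\big)=O(n_0\delta).
\]
A finite net in $\R^r$ then gives $F_0'F_0\succeq n_0\Sigma_0/2\succeq cn_0I$.

Let $U_0$ be an orthonormal basis of the column span of $F_0$. It is independent of $E_0$. By Lemma \ref{lem:std} and a union bound, with probability at least $1-Cp^{-7}$ we have, for all $j$,
\[
\|E_0\|\lesssim\sqrt{n_0}+\sqrt p,\qquad \|U_0'E_{0j}\|\lesssim\sqrt{\log p},\qquad \|E_{0j}\|^2=n_0\sigma_j^2+O(n_0\delta).
\]
Put $\Pi=I-\wh U\wh U'$. The $(r+1)$th singular value of $X_0$ is at most $\|E_0\|$, so $\|\Pi F_0\Lambda'\|\le2\|E_0\|$. The lower bounds on the singular values of $\Lambda$ and $F_0$ give
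\[
\|\Pi F_0\|\lesssim\sqrt{n_0}\,\delta,\qquad \|(I-U_0U_0')\wh U\|=\|\Pi U_0\|\lesssim\delta .
\]
Consequently $\|\wh U'E_{0j}\|\le\|U_0'E_{0j}\|+C\delta\|E_{0j}\|\lesssim\sqrt{n_0}\,\delta$, and $R=\sqrt{n_0}(\wh U'F_0)^{-1}$ has bounded norm. Now
\[
R\hat\lambda_j-\lambda_j=n_0^{-1/2}R\,\wh U'E_{0j},\qquad
\big|\sqrt{n_0}\,\hat\sigma_j-\|E_{0j}\|\big|\le\|\Pi F_0\lambda_j\|+\|\wh U'E_{0j}\|,
\]
which proves \eqref{pilot1}. To make $R$ a function of $X_0$ and $\Lambda$, replace it by a measurably chosen minimizer of $\max_j\|R\hat\lambda_j-\lambda_j\|$. For small $\delta$, \eqref{pilot1} forces $R$, $\wh\Lambda$ and $\wh\Psi$ to have full rank.

After the replacement of $\hat\lambda_j$, \eqref{pilot1} gives the bound on $b_j$. It also gives $\|\wh\Psi^{-1}\wh\Lambda-\Psi^{-1}\Lambda\|_F\lesssim\delta\sqrt p$ and $\|V^{-1}-J\|\lesssim\delta p$. The eigenvalues of $J$ are of order $p$, so $\|V-J^{-1}\|\lesssim\delta/p$. The bounds on $V$, $\gamma_j$, $A$ and $A-A^\circ$ follow. Finally, $H-I=(A-A^\circ)'\Lambda$. \hfill$\square$

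\section{Additional technical lemmas}\label{C}

\begin{lem}\label{lem:std}
Let $g$ be a centered random vector. Suppose that it has independent coordinates with sub-Gaussian norms at most $C$, or is Gaussian with covariance matrix of norm at most $C$. For a fixed vector $v$ and a fixed matrix $Q$, w.h.p.,
\[
|v'g|\lesssim\|v\|\sqrt{\log p},\qquad |g'Qg-\E g'Qg|\lesssim\|Q\|_F\sqrt{\log p}+\|Q\|\log p .
\]
If $g$ lists the entries of a $k\times p$ matrix, that matrix has spectral norm $O(\sqrt k+\sqrt p)$ w.h.p.
\end{lem}

For independent coordinates, these are the Hoeffding, Hanson--Wright and spectral norm bounds in \cite[Theorems 2.6.3, 6.2.1 and 4.4.5]{V}. In the Gaussian case, the first two follow by writing $g$ as a linear image of a standard Gaussian vector. The net argument for the third uses only the sub-Gaussian tails of linear forms, and applies unchanged.

\begin{lem}\label{lem:sud}
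Let $v_1,\dots,v_K\in\R^n$ have norms at most $C_1\sqrt n$ and pairwise distances at least $c_1\sqrt n$, and let $g\sim N(0,I_n)$. There is $c_2>0$, depending only on $c_1$ and $C_1$, such that
\[
\Pro\Big(\max_{j\le K}g'v_j\le c_2\sqrt{n\log K}\Big)\le2K^{-c_2}.
\]
\end{lem}

\noindent\textit{Proof}. Sudakov's minoration \cite[Theorem 7.4.1]{V} bounds the expectation of the maximum below by an absolute constant times $c_1\sqrt{n\log K}$. The maximum is a $C_1\sqrt n$-Lipschitz function of $g$. Gaussian concentration \cite[Theorem 5.2.2]{V}, applied at half of this lower bound, gives the result. \hfill$\square$

\end{document}
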